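\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Manifolds whose closed geodesics are all timelike]{Compact Lorentzian manifolds whose closed geodesics are all timelike}
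\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $4k+1\geq5$, compact and geodesically complete Lorentzian manifolds are found on which a geodesic is closed if and only if it is timelike. This answers a question of Allout and Chaib. The examples have constant negative curvature. Among the compact quotients of anti-de Sitter space by torsion-free arithmetic lattices of $\SU(n,1)$, they are exactly those defined by a division algebra of odd degree. Without completeness, the numbers of closed geodesics of the three causal characters can be prescribed in every dimension greater than two.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the causal character of the closed geodesics of a compact Lorentzian manifold. A compact Riemannian manifold always has a closed geodesic. In Lorentzian signature the action functional is strongly indefinite, and timelike, null and spacelike geodesics pose three different existence problems.

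Closed timelike geodesics were obtained under causality assumptions by Tipler~\cite{Ti} and Galloway~\cite{Ga84}. Flores, Javaloyes and Piccione~\cite{FJP} obtained them when there is a Killing field which is timelike somewhere. The case of surfaces was treated by Galloway~\cite{Ga86} and Suhr~\cite{Su}. In the opposite direction, \cite{Ga86} contains a compact manifold without closed causal geodesics, and Allout, Belkacem and Zeghib~\cite{ABZ} found compact Lorentzian manifolds with no closed geodesic at all. These examples are incomplete.

Recently Allout and Chaib~\cite{AC} gave a complete compact example whose closed geodesics are all spacelike, and another one whose closed geodesics are all null. They leave the third case open: no example was known to them in which all closed geodesics are timelike \cite[\S1.2.4]{AC}. Our aim is to settle this case.

The difficulty is to avoid closed spacelike geodesics. When there is a timelike Killing field, for instance, reduction produces a magnetic flow on a Riemannian space, which usually has one-parameter families of periodic orbits. A periodic orbit lifts to a closed geodesic when its reconstruction phase is a rational multiple of $2\pi$, and this happens whenever the phase varies along a family. One therefore needs a geometry in which the phase is constant on each family, and a fundamental group for which all these constants are irrational. Constant curvature provides the first property, and arithmetic provides the second.

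The two ingredients are separately known. The compact quotients of anti-de Sitter space by lattices of $\SU(n,1)$ go back to Kulkarni~\cite{Ku}, and it is well known that their timelike geodesics are closed~\cite{Ze,AC}. Lattices defined by division algebras are classical as well. Restrictions on the eigenvalues of their elements are the usual tool for excluding totally geodesic surfaces from complex hyperbolic manifolds, see~\cite{Mc}, and Proposition~\ref{no.reciprocal} below is an elementary restriction of this kind. What we add is the application to Lorentzian geodesics, together with its converse.

\subsubsection*{Description of the results and organization of the paper}

A torsion-free cocompact lattice $\Gamma$ in $\SU(n,1)$ defines a compact and complete Lorentzian manifold $M_\Gamma$ of dimension $2n+1$ and curvature $-1$. If $\Gamma$ is arithmetic and $n\geq2$, it is obtained from a central simple algebra $A$ of degree $n+1$ with an involution. It will be shown that $M_\Gamma$ never has a closed null geodesic, and that
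\[
M_\Gamma\text{ has no closed spacelike geodesic}
\iff
A\text{ is a division algebra of odd degree.}
\]
This gives the required manifolds in dimensions $5,9,13,\ldots$ (Theorems~\ref{main} and~\ref{classification}). Five is the lowest possible dimension for an anti-de Sitter example. We also show that in every dimension $d\geq3$ there is a compact Lorentzian manifold, not complete, with any prescribed finite numbers of timelike, null and spacelike closed geodesics (Theorem~\ref{prescribed}). For instance, there can be exactly one closed geodesic, which is timelike.

Section~\ref{preliminaries} fixes the notation and recalls the facts on lattices that we use. In Section~\ref{reconstruction} the closing of a geodesic is expressed as a condition on an eigenvalue. The existence theorem is proved in Section~\ref{odd}, and its converse in Section~\ref{converse}. An explicit example and the low dimensions are considered in Section~\ref{examples}. Section~\ref{finite} deals with metrics having finitely many closed geodesics.

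\section{Preliminaries}
\label{preliminaries}

A vector $v$ is timelike if $g(v,v)<0$. Geodesics are nonconstant and affinely parametrized, and a geodesic $c$ is \emph{closed} if $c(t+T)=c(t)$ for some $T>0$ and all $t$. Closed geodesics with the same image are counted once. Some authors only ask that $\dot c(T)$ be a positive multiple of $\dot c(0)$. For a complete metric the two notions agree, because a factor other than $1$ makes the geodesic incomplete.

\subsection{Anti-de Sitter space}
On $\CC^{n+1}$ we consider the Hermitian form
\[
\pai{z}{w}=-z_0\bar w_0+z_1\bar w_1+\cdots+z_n\bar w_n .
\]
Its real part induces a Lorentzian metric $g$ of curvature $-1$ on
\[
\AdS^{2n+1}=\{z\in\CC^{n+1}\mid\pai{z}{z}=-1\}.
\]
The geodesics are the curves in this quadric which satisfy
\begin{equation}\label{geodesic}
\ddot z=e\,z,\qquad e=g(\dot z,\dot z)=\text{constant}.
\end{equation}
In particular the metric is complete. The vector field $K(z)=iz$ is a unit timelike Killing field.

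The group $\SU(n,1)$ acts transitively by isometries, with compact stabilizers. Hence a torsion-free cocompact lattice $\Gamma\subset\SU(n,1)$ acts freely and properly, and
\[
M_\Gamma=\Gamma\backslash\AdS^{2n+1}
\]
is a compact, complete Lorentzian manifold, on which $K$ is well defined.

Every $\gamma\neq1$ in such a lattice is loxodromic (see~\cite{CG} for the classification of isometries). Thus $\gamma$ has two isotropic eigenvectors $u$, $w$ with $\pai{u}{w}\neq0$ and
\begin{equation}\label{eigenvectors}
\gamma u=\lambda u,\qquad\gamma w=\bar\lambda^{-1}w,\qquad|\lambda|>1,
\end{equation}
and it is unitary on their orthogonal complement, which is positive definite. It follows that $\gamma$ is diagonalizable and that $\lambda=\lambda(\gamma)$ is its only eigenvalue of modulus greater than $1$. Moreover
\begin{equation}\label{lambda.rules}
\lambda(\gamma^{-1})=\overline{\lambda(\gamma)},\qquad
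\lambda(\gamma^j)=\lambda(\gamma)^j\quad(j\geq1).
\end{equation}

\subsection{Arithmetic lattices}
Let $n\geq2$ and $N=n+1$. Let $F$ be a totally real number field and $E$ a totally imaginary quadratic extension, with conjugation $x\mapsto\bar x$. Let $A$ be a central simple $E$-algebra of degree $N$, that is, of dimension $N^2$. Let $*$ be an involution of $A$ which restricts to the conjugation of $E$. For each real place $v$ of $F$ we have $A\otimes_FF_v\cong M_N(\CC)$, and $*$ becomes the adjunction with respect to a Hermitian form.

\begin{definition}
The pair $(A,*)$ is \emph{admissible} if this form is $\pai{\ }{\ }$ at one real place $v_0$, for a suitable choice of the isomorphism, and is definite at all the other real places.
\end{definition}

We use $v_0$ to regard $E$ as a subfield of $\CC$ and $A$ as a subring of $M_N(\CC)$. For an order $\calo$ of $A$ we put
\[
\Gamma_\calo=\{\gamma\in\calo\mid\gamma^*\gamma=1,\ \Nrd\gamma=1\}\subset\SU(n,1),
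\]
where $\Nrd$ is the reduced norm. A subgroup of $\SU(n,1)$ commensurable with $\Gamma_\calo$ is said to be \emph{defined by} $(A,*)$. We will use the following standard facts~\cite{BHC,PlRa,WM}.
\begin{itemize}
\item The group $\Gamma_\calo$ is a lattice, and its commensurability class does not depend on $\calo$. Every arithmetic lattice of $\SU(n,1)$ is defined by some admissible pair.
\item If $A$ is a division algebra then $\Gamma_\calo$ is cocompact, since $A$ has no unipotent element other than $1$ (Godement's criterion).
\item A lattice of $\SU(n,1)$ has a torsion-free subgroup of finite index (Selberg's lemma), and only scalar matrices commute with it (Borel's density theorem).
\end{itemize}

\section{Reduction and reconstruction}
\label{reconstruction}

In this section $\Gamma$ is any torsion-free cocompact lattice of $\SU(n,1)$. A geodesic $z$ of $\AdS^{2n+1}$ projects to a closed geodesic of $M_\Gamma$ if and only if
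\begin{equation}\label{closing}
z(t+T)=\gamma z(t)\qquad\text{for all }t,
\end{equation}
for some $T>0$ and some $\gamma\in\Gamma$.

\begin{proposition}\label{criterion}
Every timelike geodesic of $M_\Gamma$ is closed, and no null geodesic is closed. There is a closed spacelike geodesic if and only if $\lambda(\gamma)$ is real for some $\gamma\in\Gamma\setminus\{1\}$.
\end{proposition}
\begin{proof}
We may assume that $e\in\{-1,0,1\}$ in~\eqref{geodesic}. If $e=-1$ the solution is $2\pi$-periodic, so that \eqref{closing} holds with $\gamma=1$.

If $e=0$ then $z(t)=p+tq$ with $q\neq0$. Condition~\eqref{closing} gives $\gamma q=q$ and $\gamma p=p+Tq$. This is impossible, because every element of $\Gamma$ is diagonalizable.

If $e=1$ then $z(t)=e^tu+e^{-t}w$. Here $u\neq0$, since $\pai{z}{z}$ is a nonzero constant. Condition~\eqref{closing} gives $\gamma u=e^Tu$, so that $\gamma\neq1$ and $\lambda(\gamma)=e^T$ is real.

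Conversely, assume that $\lambda(\gamma)$ is real. Replacing $\gamma$ by $\gamma^2$, we have $\lambda(\gamma)=e^T$ with $T>0$. Normalize the eigenvectors~\eqref{eigenvectors} by $\pai{u}{w}=-1/2$. The curve $z(t)=e^tu+e^{-t}w$ satisfies $\pai{z}{z}=-1$, $\pai{\dot z}{\dot z}=1$ and $\ddot z=z$. It is therefore a spacelike geodesic, and it satisfies~\eqref{closing}.
\end{proof}

The condition can be understood in terms of reconstruction phases~\cite{MMR}. The quotient of $\AdS^{2n+1}$ by the flow of $K$ is complex hyperbolic space, and the momentum $J=g(\dot z,K)$ is conserved. Write $\lambda(\gamma)=e^{\ell+i\varphi}$ and normalize the eigenvectors only by $\re\pai{u}{w}=-1/2$. Then $z(t)=e^tu+e^{-t}w$ is a unit spacelike geodesic, whose momentum $J=2\im\pai{u}{w}$ can take any real value, and
\begin{equation}\label{phase}
\gamma z(t)=e^{i\varphi}z(t+\ell).
\end{equation}
Hence each $\gamma$ gives a family of periodic orbits of the reduced system, parametrized by $J$. The phase $\varphi$ does not depend on $J$.

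\begin{remark}
This independence is special to constant curvature. Let $\vartheta=g(K,\cdot)$ and consider the Lorentzian metric $g+\epsilon\,\vartheta^2$, with $0\neq\epsilon<1$. Its Hamiltonian is that of $g$ minus $\frac12\nu J^2$, where $\nu=\epsilon/(1-\epsilon)$. Consequently $e^{-i\nu Jt}z(t)$ is a geodesic of the new metric, with squared speed $1-\nu J^2$, and the phase in~\eqref{phase} becomes $\varphi+\nu J\ell$. There are arbitrarily small values of $J$ for which it lies in $2\pi\Q$. Thus each of these metrics has closed spacelike geodesics, whatever the lattice.
\end{remark}

\section{Division algebras of odd degree}
\label{odd}

If $\lambda(\gamma)$ is real, then by~\eqref{eigenvectors} the matrix $\gamma$ has two eigenvalues which are inverse to each other. This can be excluded by a parity argument.

\begin{proposition}\label{no.reciprocal}
Let $E\subset\CC$ be a number field and $A$ a central division algebra over $E$ of odd degree $N$. If $\gamma\in A\subset A\otimes_E\CC\cong M_N(\CC)$ has eigenvalues $\mu$ and $\mu^{-1}$, then $\gamma=\pm1$.
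\end{proposition}
\begin{proof}
The algebra $E[\gamma]$ is a subfield of $A$, so its degree over $E$ divides $N$. Hence the minimal polynomial $f$ of $\gamma$ over $E$ is irreducible and has odd degree $r$. Both $\mu$ and $\mu^{-1}$ are roots of $f$. The polynomial $X^rf(1/X)$ has degree $r$ and vanishes at $\mu$, so it is a constant multiple of $f$. Therefore inversion permutes the $r$ distinct roots of $f$. As $r$ is odd, it fixes one of them, which must be $\pm1$. By irreducibility $f=X\mp1$.
\end{proof}

For completeness we recall how the required algebras are constructed.

\begin{proposition}\label{existence}
For every odd $N\geq3$ and every extension $E/F$ as in Section~\ref{preliminaries}, there is an admissible pair $(A,*)$ in which $A$ is a division algebra of degree $N$.
\end{proposition}
\begin{proof}
Take a prime $l\equiv1\pmod{2N}$ which is unramified in $F$. Let $L_0$ be the compositum of $F$ with the subfield of degree $N$ of the $l$th cyclotomic field. Then $L_0$ is totally real and cyclic of degree $N$ over $F$. Put $L=L_0E$ and let $\sigma$ generate the Galois group of $L/E$.

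By Chebotarev's theorem there is a prime of $F$ which is inert in $L_0$ and splits in $E$, say as $\mathfrak P\bar{\mathfrak P}$. Choose $\pi\in E$ of valuation $1$ at $\mathfrak P$ and $0$ at $\bar{\mathfrak P}$, and put $a=\pi/\bar\pi$. Consider the cyclic algebra
\[
A=L\oplus L\tau\oplus\cdots\oplus L\tau^{N-1},\qquad
\tau^N=a,\qquad \tau x=\sigma(x)\tau\quad(x\in L).
\]
At $\mathfrak P$ it is the cyclic algebra defined by an unramified field extension of degree $N$ and a uniformizer. This is a division algebra, and hence so is $A$.

Since $a\bar a=1$, the rules $x^\dagger=\bar x$ and $\tau^\dagger=\tau^{-1}$ define an involution of $A$. Given a real place $v$ of $F$, extend it to an embedding of $L$ in $\CC$. An isomorphism $A\otimes_FF_v\cong M_N(\CC)$ is then given by
\begin{equation}\label{matrices}
x\mapsto\diag\bigl(x,\sigma x,\ldots,\sigma^{N-1}x\bigr),\qquad
\tau\mapsto\begin{pmatrix}0&I_{N-1}\\ a&0\end{pmatrix}.
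\end{equation}
The second matrix is unitary, so $\dagger$ becomes the conjugate transpose.

Finally choose $b\in L_0$ which is negative at exactly one real embedding of $L_0$, and set $y^*=b^{-1}y^\dagger b$. At the place $v$ this is the adjunction with respect to the Hermitian matrix $\diag(b,\sigma b,\ldots,\sigma^{N-1}b)$. That matrix has signature $(N-1,1)$ at one place and is positive definite at the others.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma\subset\SU(n,1)$ be a torsion-free lattice defined by a division algebra of odd degree $n+1\geq3$. Then a geodesic of $M_\Gamma$ is closed if and only if it is timelike.

In particular, for every $k\geq1$ there is a compact, geodesically complete Lorentzian manifold of dimension $4k+1$ and constant curvature $-1$ whose closed geodesics are exactly its timelike geodesics.
\end{theorem}
\begin{proof}
The lattice is cocompact, so Proposition~\ref{criterion} applies. Suppose that $\lambda(\gamma)$ is real for some $\gamma\neq1$. By~\eqref{lambda.rules} we may replace $\gamma$ by a positive power and assume that $\gamma\in\Gamma_\calo\subset A$. By~\eqref{eigenvectors}, both $\lambda(\gamma)$ and $\lambda(\gamma)^{-1}$ are eigenvalues of $\gamma$. Proposition~\ref{no.reciprocal} gives $\gamma=\pm1$, which contradicts $|\lambda(\gamma)|>1$.

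For the second statement, apply Proposition~\ref{existence} with $N=2k+1$ and take a torsion-free subgroup of finite index in $\Gamma_\calo$.
\end{proof}

\begin{remark}
These manifolds have the unit timelike Killing field $K$, and their geodesic flow preserves the energy of the Riemannian metric $g+2\vartheta^2$. Hence the existence theorem of~\cite{FJP} has no analogue for spacelike geodesics.
\end{remark}

\section{The remaining arithmetic lattices}
\label{converse}

We now show that both assumptions on the algebra are necessary. Closed spacelike geodesics will be produced from involutions which commensurate the lattice.

\begin{proposition}\label{reversal}
Let $\Gamma\subset\SU(n,1)$ be a torsion-free cocompact lattice. Assume that there is a nonscalar $\varepsilon\in\Un(n,1)$, with $\varepsilon^2=1$, such that $\varepsilon\Gamma\varepsilon$ is commensurable with $\Gamma$. Then $M_\Gamma$ has a closed spacelike geodesic.
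\end{proposition}
\begin{proof}
The group $\Gamma'=\Gamma\cap\varepsilon\Gamma\varepsilon$ is a lattice, and it is normalized by $\varepsilon$. As $\varepsilon$ is not scalar, there is a $\delta\in\Gamma'$ which does not commute with it. Then $\gamma=\varepsilon\delta\varepsilon\delta^{-1}$ is a nontrivial element of $\Gamma'$, and
\[
\varepsilon\gamma\varepsilon=\delta\varepsilon\delta^{-1}\varepsilon=\gamma^{-1}.
\]
Thus $\gamma$ and $\gamma^{-1}$ have the same eigenvalues, and \eqref{lambda.rules} gives $\lambda(\gamma)=\overline{\lambda(\gamma)}$. We conclude by Proposition~\ref{criterion}.
\end{proof}

To find $\varepsilon$ we use the following local--global principle of Prasad and Rapinchuk \cite[Theorem~4.1]{PrRa}. Let $(A,*)$ be a central simple $E$-algebra of degree $N$ with an involution which extends the conjugation of $E/F$. Let $Q/E$ be a \emph{field} extension of degree $N$, with an involutive automorphism which also extends that conjugation. Suppose that for every place $v$ of $F$ there is an embedding $Q\otimes_FF_v\to A\otimes_FF_v$ of $(E\otimes_FF_v)$-algebras with involution. Then there is an embedding $Q\to A$ of $E$-algebras with involution.

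\begin{proposition}\label{square.root}
Let $(A,*)$ be admissible, and assume that $A$ is not a division algebra of odd degree. Then there is a $y\in A\setminus E$ such that $y^*=y$ and $y^2$ is a totally positive element of $F$.
\end{proposition}
\begin{proof}
Assume first that $A$ is not a division algebra. Then $A=\operatorname{End}_D(W)$, where $D$ is a division algebra with involution, $\dim_DW\geq2$, and $*$ is the adjunction with respect to a nondegenerate Hermitian form on $W$ \cite[(3.1), (4.2)]{KMRT}. In an orthogonal basis of $W$ we take $y=\diag(-1,1,\ldots,1)$.

It remains to treat the case $N=2m$. We recall the local structure of $A_v=A\otimes_FF_v$, see~\cite{KMRT} and \cite[Chapter~6]{PlRa}.
\begin{itemize}
\item If $v$ splits in $E$, then $A_v\cong B_v\times B_v^{\mathrm{op}}$, where $B_v$ is central simple of degree $N$ over $F_v$ and $*$ exchanges the two factors.
\item If $v$ does not split, then $A_v\cong M_N(E_v)$, and $*$ is the adjunction with respect to a Hermitian form $h_v$. This case includes the real places.
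\end{itemize}
The special unitary group of $(A,*)$ is quasi-split outside a finite set $S$ of places \cite[Theorem~6.7]{PlRa}. This means that for $v\notin S$ the algebra $B_v$ is a matrix algebra in the first case, and the form $h_v$ is hyperbolic in the second. We enlarge $S$ so that it contains all real places and at least one place which splits in $E$.

By weak approximation and Krasner's lemma, finitely many completions of an extension of given degree can be prescribed. Applying this twice, we obtain fields
\[
F\subset F(\sqrt c)\subset P,\qquad[F(\sqrt c):F]=2,\qquad[P:F]=N,
\]
with the following property. For $v\in S$, the algebra $P_v=P\otimes_FF_v$ is the unramified field extension of degree $N$ if $v$ splits in $E$, and it is $F_v^N$ if $v$ does not split. In particular $P$ is totally real, so that $c$ is totally positive and $Q=P\otimes_FE$ is a field. We endow $Q$ with the involution that fixes $P$ and conjugates $E$, and we check the local conditions.

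If $v$ splits in $E$, then $P_v$ embeds in $B_v$. Indeed, either $B_v$ is a matrix algebra, or $P_v$ is a field of degree $N$ over the nonarchimedean local field $F_v$. Using the same embedding in both factors, we embed $Q\otimes_FF_v=P_v\times P_v$ in $A_v$ compatibly with the involutions.

If $v\in S$ does not split, then $Q\otimes_FF_v=E_v^N$. We embed it as the algebra of diagonal matrices in an orthogonal basis for $h_v$.

If $v\notin S$ does not split, write $P=F[\theta]$ and let $f$ be the minimal polynomial of $\theta$. On the $E_v$-vector space $Q\otimes_FF_v$ consider the nondegenerate Hermitian form
\[
h(x,x')=\Tr\bigl(x\,\bar x'/f'(\theta)\bigr),
\]
where the trace is taken over $E_v$. The adjoint of multiplication by $x$ is multiplication by $\bar x$. By Euler's identities, $\Tr(\theta^j/f'(\theta))=0$ for $0\leq j\leq N-2$, so the span of $1,\theta,\ldots,\theta^{m-1}$ is totally isotropic. Thus $h$ is hyperbolic, and hence isometric to $h_v$. The regular representation then gives the required embedding.

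By the local--global principle, $Q$ embeds in $(A,*)$. We take for $y$ the image of $\sqrt c$.
\end{proof}

\begin{theorem}\label{classification}
Let $n\geq2$ and let $\Gamma\subset\SU(n,1)$ be a torsion-free cocompact lattice defined by $(A,*)$. All closed geodesics of $M_\Gamma$ are timelike if and only if $A$ is a division algebra and $n$ is even.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{main}. If the condition fails, take $y$ as in Proposition~\ref{square.root}, with $y^2=c$. Let $\varepsilon=y/\sqrt c\in M_N(\CC)$, where $\sqrt c$ is now a positive real number. Then $\varepsilon$ is not scalar and $\varepsilon^*\varepsilon=\varepsilon^2=1$. Moreover $\varepsilon\Gamma_\calo\varepsilon=\Gamma_{y\calo y^{-1}}$, which is commensurable with $\Gamma_\calo$. Proposition~\ref{reversal} gives a closed spacelike geodesic.
\end{proof}

\section{Examples}
\label{examples}

\subsection{An explicit manifold of dimension five}
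Let $\zeta=e^{2\pi i/7}$. In the proof of Proposition~\ref{existence} we can take $F=\Q$, $E=\Q(\sqrt{-7})$, $L=\Q(\zeta)$ and $\sigma(\zeta)=\zeta^2$. The prime $2$ has order $3$ modulo $7$, so it splits in $E$ and is inert in $L_0$. With $\pi=(1+\sqrt{-7})/2$ we get $a=(-3+\sqrt{-7})/4$. The number $b=-(\zeta+\zeta^{-1})$ is negative, and its two other conjugates are positive.

Let $\calo$ be the order generated by $\Z[\zeta]$ and $2\tau$. By~\eqref{matrices} it consists of the matrices
\[
\begin{pmatrix}
x_0&2x_1&4x_2\\
4a\,\sigma x_2&\sigma x_0&2\,\sigma x_1\\
2a\,\sigma^2x_1&4a\,\sigma^2x_2&\sigma^2x_0
\end{pmatrix},
\qquad x_0,x_1,x_2\in\Z[\zeta].
\]
Put $H=\diag(b,\sigma b,\sigma^2b)$ and
\[
\Gamma=\{\gamma\in1+3\calo\mid\bar\gamma^{\,t}H\gamma=H,\ \det\gamma=1\}.
\]
This group is torsion-free by Minkowski's lemma, applied to its action on $\calo\cong\Z^{18}$. The quotient of $\{z\in\CC^3\mid\bar z^{\,t}Hz=-1\}$ by $\Gamma$ is a compact, complete Lorentzian manifold whose closed geodesics are exactly the timelike ones.

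\subsection{Dimensions less than five}
There is no complete example of dimension two. Galloway~\cite{Ga86} proved that a compact Lorentzian surface has a timelike or null geodesic whose velocity returns to a positive multiple of itself. Applied to $-g$, this gives a closed spacelike or null geodesic of any complete metric $g$.

In constant negative curvature the dimension five is optimal.

\begin{proposition}
Every compact Lorentzian manifold of constant negative curvature and dimension less than five has a closed spacelike geodesic.
\end{proposition}
\begin{proof}
The Euler characteristic of a compact Lorentzian manifold vanishes, so the Gauss--Bonnet formula excludes even dimensions.

In dimension three we use the results of Klingler~\cite{Kl} and of Kulkarni and Raymond~\cite{KR}. After scaling, the manifold has a finite cover in common with a quotient of $\PSL_2(\R)$, endowed with its Killing metric, by an action
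\[
x\mapsto j(\gamma)\,x\,\rho(\gamma)^{-1},\qquad\gamma\in\Pi.
\]
Here $\Pi$ is the fundamental group of a closed hyperbolic surface, $j$ and $\rho$ are representations in $\PSL_2(\R)$, and $j$ is discrete and faithful. The existence of a closed spacelike geodesic is not affected by finite covers.

A subgroup of $\PSL_2(\R)$ without hyperbolic elements is abelian. Hence there is a $\gamma\neq1$ such that $\rho(\gamma)$ is hyperbolic or trivial. Put $a_t=\diag(e^t,e^{-t})$. Conjugating $j$ and $\rho$ separately, we may assume that $j(\gamma)=a_s$ and $\rho(\gamma)=a_{s'}$ with $s'\leq0<s$. Then $\gamma$ translates the spacelike geodesic $t\mapsto a_t$ by $s-s'>0$.
\end{proof}

\section{Metrics with finitely many closed geodesics}
\label{finite}

If completeness is not required, examples exist in all dimensions $d\geq3$, and the set of closed geodesics can be finite. In the next theorem only the case $r\geq1$ is of interest to us, since manifolds without closed geodesics are known from~\cite{ABZ}.

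\begin{theorem}\label{prescribed}
For every $d\geq3$ there is a compact manifold $M$ of dimension $d$ with the following property. Given real numbers $e_1,\ldots,e_r$, there is a smooth Lorentzian metric on $M$ with exactly $r$ closed geodesics $c_1,\ldots,c_r$, and they can be parametrized so that $g(\dot c_j,\dot c_j)=e_j$.
\end{theorem}
\begin{proof}
\emph{The manifold.} Let $m=d-1$. The polynomial $X^m-X^{m-1}-\cdots-1$ has one real root greater than $1$, and its other roots lie in the open unit disc~\cite{Br}. Let $B\in\mathrm{SL}_m(\Z)$ be the square of its companion matrix. There is a splitting $\R^m=\R\oplus W$, with coordinates $(v,x)$, in which
\[
B(v,x)=(e^\alpha v,e^{-\Lambda}x).
\]
Here $\alpha>0$, and $\Lambda$ is a real operator whose eigenvalues have positive real part. We choose a scalar product on $W$ such that $(\Lambda x,x)>0$ for $x\neq0$. The $v$-axis contains no nonzero rational vector, because $e^\alpha$ is irrational.

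Let $M$ be the quotient of $\R\times(\R^m/\Z^m)$ by $(t,q)\mapsto(t+1,Bq)$. For every $f\in C^\infty(M)$, the formula
\[
g=2e^{-\alpha t}\,dt\,dv+|e^{t\Lambda}dx|^2+f\,dt^2
\]
defines a Lorentzian metric on $M$. The vector field $V=e^{\alpha t}\partial_v$ is also well defined on $M$. The Euler--Lagrange equation of the geodesic action for the variable $v$ is
\begin{equation}\label{kappa}
\ddot t=\kappa\,\dot t^{\,2},\qquad\kappa=\alpha+\tfrac12Vf.
\end{equation}
In particular, along a geodesic $\dot t$ vanishes either everywhere or nowhere.

\emph{Geodesics in a fibre.} If $\dot t=0$, the Euler--Lagrange equation for the variable $t$ reads
\[
e^{-\alpha t}\,\ddot v=\bigl(\Lambda e^{t\Lambda}\dot x,\,e^{t\Lambda}\dot x\bigr).
\]
Along a closed geodesic contained in a fibre, $\dot v$ is periodic. This forces $\dot x=0$ and $\ddot v=0$, so the geodesic is a line parallel to the $v$-axis. Such a line does not close. Hence no closed geodesic lies in a fibre.

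\emph{The function $f$.} Every rational point of the torus is periodic under $B$. Choose rational points $q_1,\ldots,q_r$ in different orbits, with least periods $k_1,\ldots,k_r$, and put $c_j(t)=[t,q_j]$. The maps
\[
(\R/k_j\Z)\times\R\times W\to M,\qquad
(t,s,y)\mapsto\bigl[t,\;q_j+(e^{\alpha t}s,e^{-t\Lambda}y)\bigr],
\]
are local diffeomorphisms which send $\partial_s$ to $V$. Their restrictions to $y=0$ are injective and have disjoint images, again because the $v$-axis contains no nonzero rational vector.

Choose compactly supported smooth functions $\phi_j$ on $\R$ with
\[
\phi_j(0)=e_j,\qquad\phi_j'(0)=-2\alpha,\qquad\phi_j'(s)>-2\alpha\quad\text{for }s\neq0.
\]
Let $(-R,R)$ contain their supports. By compactness, for small $\delta>0$ the above maps are embeddings with disjoint images on the sets $|s|\leq R$, $|y|\leq\delta$. Take a smooth function $\chi\colon W\to[0,1]$, supported in $|y|<\delta$, which equals $1$ exactly at the origin. Define $f=\chi(y)\phi_j(s)$ on the $j$th image, and $f=0$ elsewhere. Then $\kappa\geq0$, and $\kappa$ vanishes exactly on the curves $c_j$.

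\emph{Conclusion.} Along a closed geodesic $\dot t$ is periodic and nowhere zero, and by~\eqref{kappa} it is nondecreasing. Hence $\kappa=0$ along the geodesic, and its image is one of the $c_j$.

Conversely, along $c_j$ we have $\dot t=1$, $\dot v=0$ and $\dot x=0$. The Euler--Lagrange equations for $v$, $x$ and $t$ then reduce to $\kappa=0$, $\partial_xf=0$ and $\partial_tf=0$, all of which hold on $c_j$. Thus $c_j$ is a closed geodesic, and $g(\dot c_j,\dot c_j)=f(c_j)=e_j$.
\end{proof}

\begin{remark}
In this theorem the definition of a closed geodesic matters. Null geodesics whose velocity returns multiplied by a factor other than $1$ are not excluded. This distinction does not arise in Theorem~\ref{main}.
\end{remark}

\section{Conclusions and outlook}

Together with the two examples of~\cite{AC}, Theorem~\ref{main} shows that each of the three causal characters can be the only one which occurs among the closed geodesics of a compact, complete Lorentzian manifold.

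Our complete examples have dimension congruent to $1$ modulo $4$. By Theorem~\ref{classification}, torsion-free arithmetic lattices of $\SU(n,1)$ give no others. We do not know whether complete examples exist in the remaining dimensions, in particular in dimensions three and four. The remark in Section~\ref{reconstruction} also raises a rigidity question. If a compact Lorentzian manifold has a timelike Killing field and no closed spacelike geodesic, must it have constant curvature?

\end{document}
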